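# A Short Proof of the 1.25 dB Bound for Bit-Wise Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Alvarado, Brännström, and Agrell showed that, for Gray-labeled 16-QAM, the bit-wise decoder loses at most 1.25 dB against the maximum likelihood decoder on any pair of codewords. Their loss is defined through the zero-crossing approximation. We give a short, self-contained proof of this theorem: both decoders are correlators, and their weights satisfy one quadratic identity. The same proof covers flat fading. Separately, we show that the approximation cannot be dropped from the statement. Without it, the worst-case loss on the Gaussian channel is exactly $10\log_{10}(5929/4080)\approx1.62$ dB.

**Index Terms.** Bit-interleaved coded modulation, Gray labeling, Kantorovich inequality, pairwise error probability, zero-crossing approximation.

## I. Introduction and Motivation

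A coded modulation (CM) signal can be decoded from symbol metrics, as in trellis-coded modulation [2], or from one L-value per bit, as in bit-interleaved coded modulation [3], [4]. The second method is suboptimal, but on the additive white Gaussian noise (AWGN) channel it improves considerably when the interleaver is removed [5]. An explanation was given in [6], using the zero-crossing (ZC) approximation of [7].

Under the same approximation, Ivanov *et al.* [1, Theorem 1] bounded the pairwise loss by 1.25 dB for 16-ary quadrature amplitude modulation (16-QAM). Theirs is the only earlier proof known to us. It tabulates a mean and a variance for each symbol pair and each decoder, taking one table from [6]. It then counts four kinds of positions in the codewords and maximizes a function of two variables.

In this paper, the tables, the counting, and the maximization are replaced by the identity $(u_k-g_k)(u_k-3g_k)=0$, where $u_k$ and $g_k$ are the weights that the two decoders give to the $k$th observation. The proof is complete at the end of Sec. III and uses no result of [1] or [6].

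Two ideas in it are borrowed. That the decoders differ only on the outermost pair of symbols was observed in [1], and the underlying linear pieces are listed in [6]. Summing a product such as the one above is the device of Diaz and Metcalf [8] for the Pólya–Szegő and Kantorovich inequalities.

Whether the ZC approximation is asymptotically tight for all codeword pairs was left open in [1, Sec. III-C]. In Sec. V-B, which the main proof does not need, we show that it is not, and we find the sharp bound for the unapproximated decoder.

## II. System Model

### A. Encoder and Channel

As in [1], 16-QAM and its labeling are products of two Gray-labeled 4-ary pulse amplitude modulation (4-PAM) constellations, so it suffices to treat 4-PAM. We scale the constellation to $\mathcal S=\{-3,-1,1,3\}$. A binary code $\mathcal B$ is mapped, two bits per symbol, to a CM code $\mathcal X\subset\mathcal S^N$. The channel output is $Y_k=x_k+Z_k$, where the $Z_k$ are independent $\mathcal N(0,\sigma^2)$ variables.

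Along a Gray labeling the two bits flip alternately, since flipping one bit twice in a row would repeat a label. Hence, in every Gray labeling, one bit encodes the sign of the symbol and the other its magnitude.

Fix a transmitted codeword $\boldsymbol x$ and a competitor $\hat{\boldsymbol x}\ne\boldsymbol x$, and put

$$\boldsymbol u=\tfrac12(\boldsymbol x-\hat{\boldsymbol x}),\qquad \boldsymbol m=\tfrac12(\boldsymbol x+\hat{\boldsymbol x}),\qquad\text{so that}\quad \boldsymbol Y-\boldsymbol m=\boldsymbol u+\boldsymbol Z .$$

Each decoder prefers $\hat{\boldsymbol x}$ when a sum of $N$ symbol metric differences (SMDs) is negative. The probability of this event is the pairwise error probability (PEP). We omit the index $k$ when discussing a single position.

### B. Symbol-Wise Decoder

The symbol-wise decoder (S-DEC) is the maximum likelihood decoder and minimizes Euclidean distance. Its SMD at the observation $y$ is

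$$\tfrac14\left[(y-\hat x)^2-(y-x)^2\right]=u\,(y-m).\tag{1}$$

### C. Bit-Wise Decoder

The bit-wise decoder (B-DEC) correlates the coded bits, written as $\pm1$, with their max-log L-values. Up to the common factor $2/\sigma^2$, the L-values in favor of a positive symbol and of an outer symbol are

$$\ell_1(y)=\tfrac14\Big[\min_{s<0}(y-s)^2-\min_{s>0}(y-s)^2\Big]=\begin{cases}y,&|y|\le2,\\ 2y-2\operatorname{sgn}y,&|y|>2,\end{cases}$$

$$\ell_2(y)=\tfrac14\Big[\min_{|s|=1}(y-s)^2-\min_{|s|=3}(y-s)^2\Big]=|y|-2,$$

where $s$ ranges over $\mathcal S$. Only the bits in which $x$ and $\hat x$ differ contribute to the SMD, which is therefore

$$\lambda(y)=\frac{\operatorname{sgn}x-\operatorname{sgn}\hat x}{2}\,\ell_1(y)+\frac{|x|-|\hat x|}{2}\,\ell_2(y).\tag{2}$$

The *ZC approximation* [6], [7] replaces $\lambda$ by its linear piece through the zero nearest to $x$. As in [1], the B-DEC is analyzed under this approximation. Only Sec. V-B departs from it.

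## III. Symbol vs. Bit Decoder

### A. Linear Form of the SMDs

**Lemma 1.** The ZC approximation of $\lambda$ is $g\,(y-m)$, where $g=u/3$ if $\{x,\hat x\}=\{3,-3\}$, and $g=u$ otherwise.

*Proof.* If $x=\hat x$, both expressions vanish. Exchanging $x$ and $\hat x$ negates both $\lambda(y)$ and $g(y-m)$, while negating $x,\hat x,y$ together preserves both. This leaves the following cases for $(x,\hat x)$.

- For $(1,-1)$ and $(3,-3)$, $\lambda=\ell_1$, which equals $y$ near its only zero.
- For $(3,1)$, $\lambda=\ell_2$, which equals $y-2$ near the zero closest to either symbol.
- For $(3,-1)$, $\lambda=\ell_1+\ell_2$, which equals $2(y-1)$ near its only zero. ∎

### B. Pairwise Error Probability

By (1) and Lemma 1, each decoder errs when $\langle\boldsymbol v,\boldsymbol u+\boldsymbol Z\rangle<0$, with $\boldsymbol v=\boldsymbol u$ for the S-DEC and $\boldsymbol v=\boldsymbol g$ for the B-DEC. Since $\langle\boldsymbol v,\boldsymbol Z\rangle\sim\mathcal N(0,\sigma^2\|\boldsymbol v\|^2)$, the PEP is $\mathrm Q(a/\sigma)$, where $\mathrm Q$ is the Gaussian tail function and $a$ is, respectively,

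$$a^{\mathcal X}=\|\boldsymbol u\|\qquad\text{or}\qquad a^{\mathcal B}=\frac{\langle\boldsymbol u,\boldsymbol g\rangle}{\|\boldsymbol g\|}.\tag{3}$$

### C. Asymptotic Pairwise Loss

The asymptotic loss is $\mathsf L(\boldsymbol x,\hat{\boldsymbol x})=20\log_{10}(a^{\mathcal X}/a^{\mathcal B})$.

**Theorem 1** ([1, Theorem 1]). For every Gray labeling of 4-PAM and all codewords $\boldsymbol x\neq\hat{\boldsymbol x}$,

$$\mathsf L(\boldsymbol x,\hat{\boldsymbol x})\le10\log_{10}\tfrac43<1.25\ \text{dB}.$$

*Proof.* By Lemma 1, $(u_k-g_k)(u_k-3g_k)=0$ for every $k$. Summing over $k$ and using $p^2+q^2\ge2pq$ gives

$$4\langle\boldsymbol u,\boldsymbol g\rangle=\|\boldsymbol u\|^2+3\|\boldsymbol g\|^2\ge2\sqrt3\,\|\boldsymbol u\|\,\|\boldsymbol g\|.\tag{4}$$

Dividing by $4\|\boldsymbol g\|$ yields $a^{\mathcal B}\ge\frac{\sqrt3}{2}a^{\mathcal X}$. ∎

Equality holds exactly when $\|\boldsymbol u\|^2=3\|\boldsymbol g\|^2$. An example is $\boldsymbol x=[3,-1,-1,-1]$ and $\hat{\boldsymbol x}=[-3,-3,-3,-3]$, for which $\boldsymbol u=[3,1,1,1]$ and $\boldsymbol g=[1,1,1,1]$.

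*Remark 1.* The ratio $a^{\mathcal B}/a^{\mathcal X}$ is the cosine of the angle between $\boldsymbol u$ and $\boldsymbol g$. The identity in (4) says that $\boldsymbol u$ lies on the sphere of radius $\|\boldsymbol g\|$ centered at $2\boldsymbol g$. This angle is thus at most $30^\circ$, and the constant in Theorem 1 is $-20\log_{10}\cos30^\circ$.

*Remark 2.* The distances (3) are exactly those of [1]. In the notation used there, $\|\boldsymbol g\|^2=\beta$, $\langle\boldsymbol u,\boldsymbol g\rangle=\beta+2w_c$, and $\|\boldsymbol u\|^2=\beta+8w_c$.

## IV. Asymptotic Loss for Codes

The loss of a code is $\mathsf L(\mathcal B)=20\log_{10}(\min a^{\mathcal X}/\min a^{\mathcal B})$, with both minima taken over ordered pairs of distinct codewords. The next statement recovers Corollary 1 and Theorems 2 and 3 of [1]. The translation step in its proof comes from that paper.

**Corollary 1.** Every code satisfies $\mathsf L(\mathcal B)\le10\log_{10}\frac43$, and some linear code attains this value. If $\mathcal B$ is linear and $\mathcal X$ contains a word in $\{-1,1\}^N$, then $\mathsf L(\mathcal B)=0$.

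*Proof.* For the bound, apply Theorem 1 to a pair minimizing $a^{\mathcal B}$. The two words in the example above attain it, and they form a linear code when $-3$ has the label $00$.

For the last claim, $u_kg_k\ge g_k^2$ and the Cauchy–Schwarz inequality give

$$\|\boldsymbol g\|\le a^{\mathcal B}\le\|\boldsymbol u\|=a^{\mathcal X}.\tag{5}$$

Now $|g_k|$ is the Hamming distance between the labels of $x_k$ and $\hat x_k$, so $\|\boldsymbol g\|$ depends only on the modulo-2 sum of the two binary codewords. By linearity, a pair minimizing $\|\boldsymbol g\|$ can be translated so that its first word lies in $\{-1,1\}^N$. For that pair $\boldsymbol u=\boldsymbol g$. By (5), both minima equal $\min\|\boldsymbol g\|$. ∎

## V. Extensions

### A. Flat Fading Channels

Let $Y_k=h_kx_k+Z_k$, where the gains $h_k$ are known to the receiver.

**Corollary 2** ([1, Theorem 5]). Theorem 1 holds for every channel realization in which the products $h_ku_k$ are not all zero.

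*Proof.* Positions with $h_k=0$ contribute nothing. Elsewhere $(y-h_ks)^2=h_k^2(y/h_k-s)^2$, so each SMD is $h_k^2$ times its AWGN version evaluated at $Y_k/h_k$. The two SMDs become $h_ku_k(h_ku_k+Z_k)$ and $h_kg_k(h_ku_k+Z_k)$. Thus $(u_k,g_k)$ is replaced by $(h_ku_k,h_kg_k)$, which preserves the identity behind (4). ∎

In the excluded case, neither decoder can distinguish the two words.

### B. The Decoder Without the ZC Approximation

We return to the AWGN channel and keep the exact SMDs (2). The error set

$$E=\Big\{\boldsymbol z:\ \sum_k\lambda_k(x_k+z_k)<0\Big\}$$

is open and does not depend on $\sigma$. By Lemma 1, it contains $-\boldsymbol u-\varepsilon\boldsymbol g$ for small $\varepsilon>0$. Hence $a^*=\inf_{\boldsymbol z\in E}\|\boldsymbol z\|$ is at most $\|\boldsymbol u\|$.

The set $E$ lies in $\{\|\boldsymbol z\|\ge a^*\}$ and contains balls whose centers have norm arbitrarily close to $a^*$. Therefore $\sigma^2\ln\mathrm{PEP}\to-(a^*)^2/2$ as $\sigma\to0$, and the exact asymptotic loss is

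$$\mathsf L^*=20\log_{10}(\|\boldsymbol u\|/a^*).$$

*Example.* Let $\boldsymbol x=[1,3,3,3]$ and $\hat{\boldsymbol x}=[-3,-3,-3,-3]$, so that $\|\boldsymbol u\|^2=31$. At $\boldsymbol y=[-3,\frac53,\frac53,\frac53]$ the SMDs are $-5,\frac53,\frac53,\frac53$. They sum to zero, and lowering any coordinate makes the sum negative. Thus $(a^*)^2\le\|\boldsymbol y-\boldsymbol x\|^2=64/3$, whereas the ZC approximation predicts $(a^{\mathcal B})^2=169/7$, which is larger. In particular,

$$\mathsf L^*\ge10\log_{10}\tfrac{93}{64}>1.62\ \text{dB}.$$

So Theorem 1 is false with $\mathsf L^*$ in place of $\mathsf L$. The example is close to the worst case.

**Theorem 2.** For every Gray labeling of 4-PAM and all $\boldsymbol x\ne\hat{\boldsymbol x}$,

$$\mathsf L^*\le10\log_{10}\tfrac{5929}{4080}\approx1.623\ \text{dB},$$

with equality for some pair.

*Proof.* Consider one position with $x\ne\hat x$. By reflection, we may assume $x>\hat x$. The formulas for $\ell_1$ and $\ell_2$ show that $\lambda(x+z)\ge\min(A+Bz)$ for all real $z$, where the minimum is over the pairs $(A,B)$ in the corresponding row below.

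| $(x,\hat x)$ | $u$ | $\lambda$ | $(A,B)$ | $77A-51B^2$ |
|---|---|---|---|---|
| $(3,1)$ | 1 | $\ell_2$ | $(1,1)$ | 26 |
| $(1,-1)$ | 1 | $\ell_1$ | $(1,1),\ (4,2)$ | 26, 104 |
| $(-1,-3)$ | 1 | $-\ell_2$ | $(1,1),\ (3,-1)$ | 26, 180 |
| $(3,-1)$ | 2 | $\ell_1+\ell_2$ | $(4,2)$ | 104 |
| $(1,-3)$ | 2 | $\ell_1-\ell_2$ | $(2,0),\ (4,2),\ (7,3)$ | 154, 104, 80 |
| $(3,-3)$ | 3 | $\ell_1$ | $(3,1),\ (8,2)$ | 180, 412 |

Every entry in the last column is at least $20u^2$. With $t=102/77$, completing the square gives

$$z^2+2t(A+Bz)\ge t(2A-tB^2)=\frac{2t}{77}\,(77A-51B^2)\ge\frac{4080}{5929}\,u^2.\tag{6}$$

Hence $z^2+2t\lambda(x+z)\ge\frac{4080}{5929}u^2$, which also holds when $x=\hat x$. Summing over the positions shows that $\|\boldsymbol z\|^2\ge\frac{4080}{5929}\|\boldsymbol u\|^2$ on $E$. This proves the bound.

For equality, take 129 positions of type $(1,-3)$ with $z=-3t$, and 379 positions of type $(3,-3)$ with $z=-t$. The SMDs sum to $129(7-9t)+379(3-t)=0$. They are locally increasing, so $\boldsymbol z$ lies in the closure of $E$. Finally, $\|\boldsymbol z\|^2/\|\boldsymbol u\|^2=1540t^2/3927=4080/5929$. ∎

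*Remark 3.* Every pair in the table also satisfies $2A-B^2\ge g^2$. The same argument with $t=1$ therefore gives $a^*\ge\|\boldsymbol g\|$. So (5) holds with $a^*$ in place of $a^{\mathcal B}$, and the zero-loss claim of Corollary 1 remains true for the exact decoder.

## VI. Conclusions

Under the ZC approximation, the B-DEC is a correlator whose weights are those of the S-DEC, with some of them divided by three. This fact alone gives the 1.25 dB bound of [1], with or without fading. For the exact max-log decoder on the AWGN channel, the sharp bound is about 1.62 dB, and linear codes with a word made of inner symbols still have zero loss. Larger constellations are not treated here.
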